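# Low-Degree Polynomials Are Competitive with Every Symmetric and Spectral Test

Claude

*Autonomous unpublished manuscript*

## Abstract

The failure of low-degree polynomials is widely used as evidence that a testing problem is hard. The low-degree conjecture asserts that, for symmetric problems with a little noise, this failure extends to all efficient tests. Few implications of this kind have been proved.

We prove the conjecture for Gaussian vectors, against tests of unlimited computational power. For Gaussian symmetric matrices and dense random graphs under Gaussian noise, we prove it for every test based on the eigenvalues. Degree $O(\log n)$ suffices in all three models, and this order is optimal in both Gaussian models. The proof adapts the counting argument with which Acharya, Das, Orlitsky and Suresh analyzed profile maximum likelihood.

## 1 Introduction

### 1.1 Low-degree testing

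A testing problem asks whether an observation $X$ comes from a null distribution $R$ or an alternative $P$. The *degree-$D$ advantage* is

$$\mathrm{Adv}_D(P,R)=\sup\{\mathbb E_P\,g:\ g\text{ a polynomial},\ \deg g\le D,\ \mathbb E_R\,g^2\le1\}.$$

It is at least $1$ and can often be computed. When it stays bounded for $D$ slightly larger than $\log n$, the problem is commonly predicted to be hard.

Hopkins [Hop18] formalized this prediction as the *low-degree conjecture*. Suppose $R$ is a product distribution on arrays indexed by $k$-subsets of $[n]$, that $P$ is invariant under relabeling $[n]$, and that the advantage is bounded at degree $(\log n)^{1+c}$. The conjecture says that no efficient test distinguishes a noisy sample of $P$ from $R$ with vanishing error. For Gaussian data the appropriate noise is Ornstein–Uhlenbeck noise [HW21].

Several forms of the conjecture have counterexamples [HW21, BHJK25]. It is therefore important to know which tests a low-degree bound provably excludes.

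### 1.2 Prior results

The following are the closest results known to us.

**Vectors.** Hsieh, Kane, Kothari, Li, Mohanty and Tiegel [HKK+26] proved that a permutation-invariant distribution on $\{0,1\}^n$ that is low-degree indistinguishable from uniform becomes statistically indistinguishable after noise. For Gaussian vectors they excluded statistics built from symmetric polynomials of degree $O(\log n/\log\log n)$. This left arbitrary tests open.

**Matrices and graphs.** Polynomials of logarithmic degree capture tests that threshold the top eigenvalue with a constant-factor gap [KWB19]. That argument does not cover smaller gaps, eigenvalue spacings or other features of the spectrum. For Gaussian matrices, [HKK+26] excludes constant-size subgraph statistics, a class incomparable with the one studied here. Some assumption on the null is necessary: [BHJK25] gives a non-product null for which an eigenvalue test succeeds although low-degree polynomials fail.

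**Specific alternatives.** All eigenvalue tests have been excluded for particular models, notably spiked models below their threshold [OMH13, MRZ15]. These proofs use the explicit likelihood of the model.

### 1.3 New results

We assume nothing about the alternative except the low-degree bound.

**Theorem 1 (Informal).** *If the advantage is bounded at degree $C\log n$, then after Gaussian noise no symmetric function of a vector, and no function of the eigenvalues of a matrix, distinguishes $P$ from $R$ with vanishing error. If the advantage tends to $1$, no such test beats guessing.*

| Null | Tests excluded here | Degree needed |
|---|---|---|
| Gaussian vector | all symmetric tests, and all tests if $P$ is permutation invariant | $\Theta(\log n)$ |
| Gaussian symmetric matrix | all eigenvalue tests, and all tests if $P$ is orthogonally invariant | $\Theta(\log n)$ |
| $G(n,1/2)$ | all eigenvalue tests | $O(\log n)$ |

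*Table 1. Results for a fixed, arbitrarily small level of Gaussian noise.*

The main idea comes from [ADOS16]. That paper reduces a sample to its *profile*, the part that survives relabeling. Profiles are counted by integer partitions, so their number is subexponential, and a sufficiently small error probability can absorb a union bound over them. Maximum likelihood on profiles is then competitive with any estimator.

Here, partitions count the invariant polynomials of degree $d$, and noise damps each of them exponentially in $d$. The damping absorbs the count, so the likelihood of the profile is close to a polynomial. We turn this observation into two results.

- Polynomials are competitive with every profile-based test whenever a weighted version of the count is bounded in probability.
- A low-degree bound at degree $O(\log n)$ forces this condition after a little noise. For matrices, it even forces the spectrum to lie within Euclidean distance $O(n^{-1/2})$ of a suitably coupled Gaussian spectrum.

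Section 2 states the results and Section 3 defines profiles and their likelihood. Section 4 outlines the proof, which Sections 5 and 6 carry out. The estimates for the individual models are in the appendices.

## 2 Formal definitions and results

Each model has a Euclidean space $E$, its standard Gaussian measure $Q$, a group $G$ of isometries, and a null $R$. We suppress the index $n$.

- **Vectors.** $E=\mathbb R^n$, $G$ permutes the coordinates, and $R=Q$.
- **Matrices.** $E$ is the space of real symmetric $n\times n$ matrices with $|x|^2=\frac n2\operatorname{tr}x^2$, the group $G=O(n)$ acts by conjugation, and $R=Q$. Thus $Q$ is the Gaussian orthogonal ensemble (GOE), with variance $1/n$ off the diagonal and $2/n$ on it.
- **Graphs.** $E,Q,G$ are as for matrices. Under $R$ the diagonal is zero and the entries above it are independent and uniform on $\{\pm n^{-1/2}\}$.

For $\rho\in(0,1)$, let $P_\rho$ be the law of $\rho X+\sqrt{1-\rho^2}\,W$, where $X\sim P$ and $W\sim Q$ are independent. In particular $Q_\rho=Q$. A *profile test* is a measurable $G$-invariant function $f:E\to[0,1]$. We write $\operatorname{sd}$ for standard deviation.

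**Theorem 2.** *Fix one of the three models, $\rho\in(0,1)$ and $A\ge1$. Suppose that for all large $n$,*

$$\mathrm{Adv}_D(P,R)\le A\qquad\text{for some }D\ge\frac{200\log n}{1-\rho}.$$

*Then, uniformly over profile tests $f$,*

$$\bigl|\mathbb E_{P_\rho}f-\mathbb E_{R_\rho}f\bigr|\le\sqrt{A^2-1}\;\operatorname{sd}_{R_\rho}(f)+o(1).$$

Every polynomial of degree at most $D$ obeys the same inequality. Indeed, there is a polynomial $L$ of degree at most $D$ such that $\mathbb E_Pg=\mathbb E_R[Lg]$ whenever $\deg g\le D$. It has mean $1$ and norm $\mathrm{Adv}_D(P,R)$ in $L^2(R)$. Hence

$$|\mathbb E_Pg-\mathbb E_Rg|\le\sqrt{A^2-1}\,\operatorname{sd}_R(g)\qquad(\deg g\le D).\tag{1}$$

**Corollary 3.** *Under the hypotheses of Theorem 2:*

1. *For profile tests, $\mathbb E_{R_\rho}f\to0$ implies $\mathbb E_{P_\rho}f\to0$.*
2. *If $\mathrm{Adv}_D(P,R)\to1$, then $\mathbb E_{P_\rho}f-\mathbb E_{R_\rho}f\to0$ uniformly over profile tests.*
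3. *If $R=Q$ and $P$ is $G$-invariant, both statements hold for all tests.*

The first two parts are immediate, and the third follows by averaging a test over $G$. For vectors, the third part is the Gaussian low-degree conjecture with $k=1$, with no restriction on running time.

**Theorem 4.** *In the vector and matrix models, for every $\rho\in(0,1)$ there are $c>0$ and invariant alternatives $P$ such that $\mathrm{Adv}_{\lfloor c\log n\rfloor}(P,Q)\to1$, while a profile test distinguishes $P_\rho$ from $Q$ with vanishing error.*

Theorem 4 is proved in Appendix C. Throughout, $n$ is large, and constants may depend on fixed parameters such as $\rho$ and $A$.

## 3 Profiles and their likelihood

### 3.1 Preliminaries

**Definition 1.** The *profile* of $x\in E$ is its orbit under $G$. For a vector this is the multiset of coordinates, and for a matrix it is the multiset of eigenvalues.

Let $H_j$ be the orthonormal Hermite polynomials, and let $\sigma$ be the semicircle law on $[-2,2]$. Define the Chebyshev polynomials $F_j$ by $F_j(z+z^{-1})=z^j+z^{-j}$. For $j\ge1$, the *basic statistics* of vectors and of matrices are, respectively,

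$$s_j(x)=\frac1{\sqrt n}\sum_iH_j(x_i),\qquad s_j(x)=\operatorname{tr}F_j(x)-n\int F_j\,d\sigma .$$

Power sums generate the symmetric polynomials. So every invariant polynomial of degree at most $m$ is a polynomial of degree at most $m$ in $s_1,\dots,s_m$.

Let $\mathcal H_d$ be the space of invariant elements in the degree-$d$ Hermite component of $L^2(Q)$. For example, for vectors $\mathcal H_2$ is spanned by $\sum_i(x_i^2-1)$ and $\sum_{i<k}x_ix_k$, which correspond to the partitions $\{2\}$ and $\{1,1\}$. See [KMW24] for the use of invariant polynomials in low-degree calculations.

**Lemma 5.** $\dim\mathcal H_d\le e^{3\sqrt d}$ *for every $n$.*

*Proof.* Taking the top-degree part embeds $\mathcal H_d$ in the homogeneous invariant polynomials of degree $d$. These are spanned by products of power sums, one for each partition of $d$. The Hardy–Ramanujan bound on the partition number finishes the proof. ∎

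We also use a known central limit theorem.

**Lemma 6.** *Fix $m$ and $\tau\in(0,1)$. Under $Q$, and under $R_\tau$, the vector $(s_1,\dots,s_m)$ converges in law and in all moments to a Gaussian vector. Under $Q$ the limit is nondegenerate.*

For vectors this is classical. For matrices, both $Q$ and $R_\tau$ are Wigner ensembles, so [Joh98, BY05] apply. The limiting GOE covariance is $\operatorname{diag}(2j)$. Moments converge by hypercontractivity, because each $s_j$ is a polynomial of fixed degree in independent Gaussians and signs.

### 3.2 The profile likelihood

The operator $T_\tau f(x)=\mathbb Ef(\tau x+\sqrt{1-\tau^2}\,W)$ multiplies the degree-$d$ Hermite component by $\tau^d$. Define

$$K_d(x)=\sum_\phi\phi(x)^2,\qquad Z_r(x)=\sum_{d\ge0}r^dK_d(x),$$

where $\phi$ ranges over an orthonormal basis of $\mathcal H_d$.

The quantity $Z_{\tau^2}(x)$ is the second moment of the likelihood ratio between the profile of $\tau x+\sqrt{1-\tau^2}\,W$ and the profile of $W$. It plays the role that the number of profiles plays in [ADOS16]. By Lemma 5, for every $r<1$,

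$$\mathbb E_QZ_r=\sum_dr^d\dim\mathcal H_d\le\sum_dr^de^{3\sqrt d}<\infty,\tag{2}$$

uniformly in $n$.

**Definition 2.** A sequence of distributions is *tame* if, under it, $Z_r(X)$ is bounded in probability for every fixed $r\in(0,1)$.

## 4 Proof outline

We add the noise in two steps, each with parameter $\tau=\sqrt\rho$.

The second step replaces a profile test $f$ by $T_\tau f$. Wherever $Z_\tau$ is bounded, $T_\tau f$ is close to a polynomial of constant degree. It therefore depends essentially on finitely many basic statistics, whose joint law is controlled by (1). This is Theorem 7.

The first step makes the alternative tame. This is the harder part, because (2) concerns $Q$, while $P$ may be singular with respect to $Q$.

For vectors, $Z_r$ is a permanent, and we bound it using only two-coordinate marginals. For matrices and graphs, we run the noise as Dyson Brownian motion and couple it to a stationary copy. The two spectra end within bounded distance in the norm of $E$, which allows (2) to be transferred.

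## 5 Competitiveness of polynomials

**Theorem 7.** *Fix $\tau\in(0,1)$ and $a\ge0$. Let $P'$ and $R'$ be tame. Suppose that:*

- *for each $m$, the law of $(s_1,\dots,s_m)$ under $R'$ converges in moments to a Gaussian law;*
- *$|\mathbb E_{P'}g-\mathbb E_{R'}g|\le a\operatorname{sd}_{R'}(g)$ for all invariant polynomials of degree at most $D$, where $D\to\infty$.*

*Then, uniformly over profile tests $f$,*

$$|\mathbb E_{P'}T_\tau f-\mathbb E_{R'}T_\tau f|\le a\operatorname{sd}_{R'}(T_\tau f)+o(1).$$

*Proof.* Take any sequence of profile tests. Expand $f=\sum_df_d$ in $L^2(Q)$, so that $f_d\in\mathcal H_d$ and $\sum_d\|f_d\|_2^2\le1$. The identity $T_\tau f(x)=\sum_d\tau^df_d(x)$ holds at every $x$, because the Mehler kernel at $x$ belongs to $L^2(Q)$.

Put $g=\sum_{d\le m}\tau^df_d$. Since $|f_d(x)|\le\|f_d\|_2K_d(x)^{1/2}$, Cauchy–Schwarz gives

$$|T_\tau f(x)-g(x)|^2\le\sum_{d>m}\tau^{2d}K_d(x)\le\tau^mZ_\tau(x).$$

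Let $[g]$ denote $g$ clipped to $[0,1]$, and fix $\eta>0$. By tameness there is a fixed $m$ such that, for large $n$, the difference $T_\tau f-[g]$ has norm at most $\eta$ in both $L^2(P')$ and $L^2(R')$. It is enough to prove the claimed inequality with $[g]$ in place of $T_\tau f$. We show that every subsequence has a further subsequence along which it holds.

Write $g=p_n(s)$, where $s=(s_1,\dots,s_m)$ and $\deg p_n\le m$. By Lemma 6, the Gram matrix in $L^2(Q)$ of the monomials in $s$ of degree at most $m$ has a positive definite limit. Since $\|g\|_{L^2(Q)}\le1$, the coefficients of $p_n$ are bounded. We may assume that $p_n\to p$.

Let $\mu$ be the Gaussian limit of $s$ under $R'$. By the second hypothesis, each moment of $s$ is bounded under $P'$. We may thus assume that its law under $P'$ converges, weakly and in moments, to some $\nu$. For every polynomial $q$,

$$\Bigl|\int q\,d\nu-\int q\,d\mu\Bigr|\le a\operatorname{sd}_\mu(q).$$

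By the Riesz representation theorem, $\nu$ has the same moments as $(1+w)\mu$ for some $w$ with $\int w\,d\mu=0$ and $\|w\|_{L^2(\mu)}\le a$. By Cauchy–Schwarz, both measures have absolute moments of order $2k$ at most $(Ck)^k$. Their Fourier transforms are therefore entire and have the same Taylor series. Hence $\nu=(1+w)\mu$, and

$$\Bigl|\int[p]\,d\nu-\int[p]\,d\mu\Bigr|\le a\operatorname{sd}_\mu([p]).$$

Finally, $[p]$ is bounded and continuous, and $[p_n]\to[p]$ locally uniformly. So the two means and the standard deviation of $[g]$ converge to those in the last display. ∎

### 5.1 Tameness by counting

The count (2) extends to any distribution that stays near $Q$.

**Lemma 8.** *Suppose $X\sim P'$ can be coupled with $X'\sim Q$ so that the distance in $E$ between their orbits is bounded in probability. Then $P'$ is tame.*

*Proof.* Fix $r<\alpha^2<1$ with $\alpha>0$. A Gaussian change of mean and Cauchy–Schwarz give the standard Harnack inequality

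$$(T_\alpha\phi(x))^2\le\exp\Bigl(\frac{\alpha^2|x-x'|^2}{1-\alpha^2}\Bigr)\,T_\alpha(\phi^2)(x').$$

For $\phi\in\mathcal H_d$, the left side is $\alpha^{2d}\phi(x)^2$. Sum over an orthonormal basis, and then over $d$ with weights $(r/\alpha^2)^d$:

$$Z_r(x)\le\exp\Bigl(\frac{\alpha^2|x-x'|^2}{1-\alpha^2}\Bigr)\,T_\alpha Z_{r/\alpha^2}(x').$$

By invariance, $|x-x'|$ can be replaced by the distance between the orbits. At $x'=X'$, the last factor has bounded expectation by (2). ∎

## 6 Optimality of low-degree tests

The appendices prove the following lemma, for vectors in Appendix A and for matrices and graphs in Appendix B.

**Lemma 9.** *Under the hypotheses of Theorem 2, $P_\tau$ is tame for $\tau=\sqrt\rho$.*

*Proof of Theorem 2.* Let $P'=P_\tau$, $R'=R_\tau$ and $a=\sqrt{A^2-1}$. Lemma 9 shows that $P'$ is tame. Applied with $P=R$, it shows that $R'$ is tame. Lemma 6 gives the first hypothesis of Theorem 7.

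The operator $T_\tau$ does not increase degree. So (1) and Jensen's inequality give, for $\deg g\le D$,

$$|\mathbb E_{P'}g-\mathbb E_{R'}g|=|\mathbb E_PT_\tau g-\mathbb E_RT_\tau g|\le a\operatorname{sd}_R(T_\tau g)\le a\operatorname{sd}_{R'}(g).$$

Theorem 7 therefore applies. To conclude, note that $\mathbb E_{P'}T_\tau f=\mathbb E_{P_\rho}f$, that the same identity holds for $R$, and that $\operatorname{sd}_{R'}(T_\tau f)\le\operatorname{sd}_{R_\rho}(f)$. ∎

## 7 Discussion and future directions

In the three models, a low-degree bound implies an unconditional lower bound for all profile tests, without further analysis of the alternative.

The result has three limitations. It does not cover general tests that use eigenvectors, or eigenvalues computed after an entrywise transformation. The graph theorem uses Gaussian noise rather than edge resampling. The compactness argument in Theorem 7 gives no rate for the $o(1)$ term.

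The count also indicates where the method stops. Polynomials of a matrix that are invariant only under vertex relabeling are indexed by multigraphs, whose number grows faster than exponentially in the degree. Polynomials in singular values are again counted by partitions, so rectangular matrices are a natural next case.

## A Vectors

Averaging $P$ over permutations does not increase its advantage or change the law of the noisy profile. So assume that $P$, and hence $L$, is permutation invariant. Decrease $D$ to the largest even integer at most $200\log n/(1-\rho)$. Write $\gamma=N(0,1)$.

### A.1 Two-coordinate marginals

Under $Q$, the conditional expectation of $T_\tau L$ given two coordinates has the form

$$\ell(x_1,x_2)=1+a(x_1)+a(x_2)+b(x_1,x_2),$$

where $a$ has mean zero and $b$ has mean zero in each variable. The copies of $a$ and $b$ on different coordinates and pairs are orthogonal components of $T_\tau L$. Therefore

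$$n\|a\|_2^2+\binom n2\|b\|_2^2\le A^2.\tag{3}$$

**Lemma 10.** *The two-coordinate marginal of $P_\tau$ is within $O(n^{-3})$ in total variation of the signed measure $\ell\,\gamma^{\otimes2}$.*

*Proof.* Let $\nu$ and $\nu_\tau$ be the two-coordinate marginals of $P-LQ$ and $P_\tau-(T_\tau L)Q$. Their moments vanish through degree $D$. For a unit vector $u$, Cauchy–Schwarz gives

$$\int\langle u,y\rangle^D\,d|\nu|\le2A\sqrt{(2D-1)!!}\le2AD^{D/2},$$

and the same bound holds for $\nu_\tau$. Taylor's formula now yields

$$|\hat\nu(\xi)|\le2A\min\{1,(e|\xi|/\sqrt D)^D\}.$$

We have $\hat\nu_\tau(\xi)=\hat\nu(\tau\xi)e^{-(1-\rho)|\xi|^2/2}$. Split the Fourier inversion integral at $|\xi|=\sqrt D/(2e)$. This bounds the absolute value of the density of $\nu_\tau$ by $Ce^{-(1-\rho)D/60}=O(n^{-10/3})$.

The square $[-2\sqrt D,2\sqrt D]^2$ thus has $|\nu_\tau|$-mass $O(Dn^{-10/3})$. By the moment bound, its complement has mass at most $4A\,2^{-D}$. ∎

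### A.2 The permanent

Fix $r\in(0,1)$ and let $\psi(y)=(r^{j/2}H_j(y))_{j\ge1}\in\ell^2$. Mehler's formula gives

$$1+|\psi(y)|^2=(1-r^2)^{-1/2}e^{ry^2/(1+r)}.\tag{4}$$

For $x\in\mathbb R^n$, put

$$w=\frac1n\sum_i\psi(x_i),\qquad B=\frac1n\sum_i\psi(x_i)\psi(x_i)^{\mathsf T}.$$

The next proof combines Wick's formula with the AM–GM inequality, a device taken from [HN24].

**Lemma 11.** *If $\|B\|\le\beta<1$, then $Z_r(x)\le\exp\bigl((n|w|^2+\operatorname{tr}B)/(1-\beta)\bigr)$.*

*Proof.* Let $\Gamma_{ik}=1+\langle\psi(x_i),\psi(x_k)\rangle$. Averaging over permutations is the orthogonal projection onto invariant functions. Applying it to the product Mehler kernel gives $Z_r(x)=\operatorname{per}(\Gamma)/n!$.

Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues of $\Gamma/n$. For a circular complex Gaussian vector $\zeta$ with covariance $\Gamma$,

$$\operatorname{per}\Gamma=\mathbb E\prod_i|\zeta_i|^2\le\mathbb E\Bigl(\frac1n\sum_i|\zeta_i|^2\Bigr)^n=n!\sum_{k_1+\dots+k_n=n}\prod_i\kappa_i^{k_i}.$$

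The nonzero $\kappa_i$ are also the nonzero eigenvalues of $\begin{pmatrix}1&w^{\mathsf T}\\w&B\end{pmatrix}$. Hence $\kappa_1\ge1$ and $\sum_{i\ge2}\kappa_i\le\operatorname{tr}B$. Interlacing gives $\kappa_2\le\beta$, and the Schur complement gives

$$\kappa_1-1=w^{\mathsf T}(\kappa_1-B)^{-1}w\le|w|^2/(1-\beta).$$

The lemma follows from $Z_r(x)\le\kappa_1^n\prod_{i\ge2}(1-\kappa_i)^{-1}$. ∎

*Proof of Lemma 9 for vectors.* Let $X\sim P_\tau$. We bound the three quantities in Lemma 11.

*Truncation.* Let $q=\gamma(|y|>\sqrt{2\log n})=o(1/n)$. By Lemma 10 and (3),

$$\Pr\bigl(|X_1|>\sqrt{2\log n}\bigr)\le q+\|a\|_2\sqrt q+O(n^{-3})=o(1/n).$$

With probability $1-o(1)$, we may therefore replace $\psi$ in $w$ and $B$ by $\tilde\psi=\psi\,\mathbf 1\{|y|\le\sqrt{2\log n}\}$. By (4), $\sup|\tilde\psi|^2=O(n^{2r/(1+r)})=o(n)$.

If $\varphi\ge0$, $\sup\varphi=o(n)$ and $\mathbb E_\gamma\varphi=O(1)$, then $\|\varphi\|_2=o(\sqrt n)$. For such functions, Lemma 10 and (3) give

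$$\mathbb E\varphi(X_1)=\mathbb E_\gamma\varphi+o(1).\tag{5}$$

*The matrix $B$.* For fixed $J\ge0$, (5) shows that the truncated matrix satisfies

$$\mathbb E\sum_{j>J}B_{jj}\le\sum_{j>J}r^j+o(1).$$

In particular, $\operatorname{tr}B$ is bounded in probability.

Each fixed entry of the untruncated $B$ converges in $L^4(Q)$ to the corresponding entry of $\operatorname{diag}(r^j)$. The advantage bound, applied to the squared difference, gives convergence in $L^2(P_\tau)$. Since $B$ is positive semidefinite, $\|B\|$ is at most the norm of its leading $J\times J$ block plus $\sum_{j>J}B_{jj}$. Letting $n$ and then $J$ tend to infinity shows that $\Pr(\|B\|>(1+r)/2)\to0$.

*The vector $w$.* Put $\bar\psi=\mathbb E_\gamma\tilde\psi$ and $\psi_0=\tilde\psi-\bar\psi$. As $\mathbb E_\gamma\psi=0$, we have $|\bar\psi|^2\le q\,\mathbb E_\gamma|\psi|^2=o(1/n)$. By (5), $\mathbb E|\psi_0(X_1)|^2=O(1)$. Only the term $b$ of $\ell$ contributes to the cross moment, so

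$$|\mathbb E\langle\psi_0(X_1),\psi_0(X_2)\rangle|\le\|b\|_2\,\mathbb E_\gamma|\psi_0|^2+O(n^{-2})=O(1/n).$$

The truncated $w$ thus satisfies $\mathbb E\,n|w|^2=O(1)$. Lemma 11 with $\beta=(1+r)/2$ shows that $Z_r(X)$ is bounded in probability. ∎

## B Matrices and graphs

Put $h=\frac13\log(1/\tau)$, so that $h\ge(1-\rho)/6$. Consider the Ornstein–Uhlenbeck process

$$dX_t=-X_t\,dt+\sqrt2\,dW_t,$$

where $W_t$ is standard Brownian motion in $E$. If $X_0\sim P$, then $X_{3h}\sim P_\tau$. For a matrix, $\|x\|$ denotes the operator norm.

### B.1 Chebyshev statistics

Markov's polynomial inequality gives, for $\theta\ge0$,

$$|F_j^{(k)}(y)|\le2j^{2k}e^{j\theta}\qquad(|y|\le2\cosh\theta).\tag{6}$$

Define $U_a$ by $\sum_{a\ge0}U_a(y)z^a=(1-yz+z^2)^{-1}$, and put $U_{-1}=0$. The $U_a$ form an orthonormal basis of $L^2(\sigma)$. For $j\ge1$,

$$F_j=U_j-U_{j-2},\qquad F_j'=jU_{j-1},\qquad yU_{j-1}=U_j+U_{j-2},$$

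$$\frac{U_{j-1}(y)-U_{j-1}(y')}{y-y'}=\sum_{a+b=j-2}U_a(y)U_b(y').$$

Write $u_a=\operatorname{tr}U_a(x)$. Then $u_0=n$, and for $a\ge1$ we have $u_a=s_a+s_{a-2}+\cdots$, summed over positive indices.

For a polynomial $\varphi$, Itô's formula shows that $\operatorname{tr}\varphi(X_t)$ has drift

$$-\sum_i\lambda_i\varphi'(\lambda_i)+\frac1n\sum_{i,k}\frac{\varphi'(\lambda_i)-\varphi'(\lambda_k)}{\lambda_i-\lambda_k}+\frac1n\sum_i\varphi''(\lambda_i).$$

Here $\lambda_i$ are the eigenvalues, and the quotient means $\varphi''$ at equal arguments. Substituting the identities above gives

$$ds_j=(-js_j+b_j)\,dt+dm_j,\tag{7}$$

where $m_j$ is a martingale and

$$b_j=\frac jn\sum_{\substack{a+b=j-2\\a,b\ge1}}u_au_b+\frac1n\operatorname{tr}F_j''(X_t),\qquad d\langle m_j\rangle=\frac4n\operatorname{tr}F_j'(X_t)^2\,dt.$$

The fact that Chebyshev polynomials diagonalize the limiting dynamics goes back to [Cab01].

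**Lemma 12.** *Under the GOE and under the graph null, $\|s_j\|_4\le Cj^{12}$ for $j\le\log^2n$.*

*Proof.* In both cases $\Pr(\|X\|>2+y)\le Ce^{-cny^2}$ for $y\ge\log^{-4}n$. For the GOE this follows from $\mathbb E\lambda_{\max}\le2$ and Gaussian concentration. For signs it follows from the high-probability bound $\|X\|\le2+O(n^{-1/4}\log n)$ [Vu07] and concentration of extreme eigenvalues [AKV02]. Hence the event $\|X\|>2+j^{-2}$ contributes $o(1)$ to the $L^4$ norms of $\operatorname{tr}F_j(X)$ and $\operatorname{tr}F_j''(X)$.

Multiply $F_j$ by a smooth cutoff to get a function $\varphi_j$ that agrees with $F_j$ for $|y|\le2+j^{-2}$ and vanishes for $|y|\ge2+2j^{-2}$. By (6), we can arrange that $\|\varphi_j^{(k)}\|_\infty\le C_kj^{2k}$.

In both ensembles, the trace of a convex $K$-Lipschitz function has subgaussian fluctuations of size $O(K)$ [GZ00]. The function $\varphi_j$ is a difference of two such functions with $K=O(j^4)$. Therefore $\|s_j-\mathbb Es_j\|_4\le Cj^4$.

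For the GOE, stationarity in (7) gives $j\,\mathbb Es_j=\mathbb Eb_j$. Thus

$$|\mathbb Es_j|\le\frac1n\sum_{\substack{a+b=j-2\\a,b\ge1}}\|u_a\|_2\|u_b\|_2+Cj^3.$$

If $\|s_a\|_4\le C'a^4$ for $a<j$, the first term is at most $C'^2j^{11}/n\le1$. Induction gives $\|s_j\|_4\le C'j^4$.

For signs, replace the entries one at a time by GOE entries. By Duhamel's formula, the $k$th derivative of $\operatorname{tr}e^{i\xi x}$ in one symmetric entry is at most $2|\xi|^k$ in absolute value. The off-diagonal entries match in three moments and have fourth moments $O(n^{-2})$. The diagonal entries match in mean and have second moments $O(n^{-1})$. So $\mathbb E\operatorname{tr}\varphi_j(X)$ changes in total by at most

$$C\int(\xi^2+\xi^4)|\hat\varphi_j(\xi)|\,d\xi\le C\|\varphi_j\|_{C^6}\le Cj^{12}.\qquad∎$$

Call a matrix $x$ *$M$-regular* if $|s_j(x)|\le Me^{jh/2}$ for all $j\ge1$. The next lemma is the only use of the advantage bound in this appendix.

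**Lemma 13.** *For every $\eta>0$ there is an $M$ such that $X\sim P$ is $M$-regular with probability at least $1-\eta$ for large $n$. The same holds for $X\sim Q$.*

*Proof.* Let $j_0$ be the least even integer with $j_0\ge4\log(3n)/h$. Then $2j_0\le D$. For $j\le j_0$, Lemma 12 gives

$$\mathbb E_Ps_j^2\le A\|s_j\|_{L^4(R)}^2\le Cj^{24}.$$

So with probability at least $1-C/M_0^2$, we have $|s_j|\le M_0j^{13}$ for all $j\le j_0$. This gives the required bound for those $j$.

On the same event, write $\max(\|X\|,2)=2\cosh\theta$. Since $F_{j_0}\ge-2$ on $\mathbb R$ and $s_{j_0}\le n$, we get $e^{j_0\theta}\le3n$. For $j>j_0$ it follows that

$$|s_j|\le2ne^{j\theta}\le(3n)^{2j/j_0}\le e^{jh/2}.$$

The last assertion is the case $P=R=Q$. ∎

### B.2 Locating the eigenvalues

Divide $[-2,2]$ into consecutive intervals $I_1,\dots,I_n$ of $\sigma$-measure $1/n$. List eigenvalues in increasing order, and put $\varepsilon=n^{-1/30}$.

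**Lemma 14.** *For all $M,\eta>0$ there is a $B$ with the following property. For large $n$ and any $M$-regular $X_0=x$, with probability at least $1-\eta$, for all $t\in[h,3h]$,*

$$|s_j(X_t)|\le Bj^4\quad(j\le n^{1/15}),\qquad|\lambda_i(X_t)-y|\le\varepsilon\quad(i\le n,\ y\in I_i).\tag{8}$$

*Proof.* Put $\theta(t)=(h-t)_+$ and $J=\lfloor n^{1/15}\rfloor$.

*Step 1: the extreme eigenvalues.* Regularity along even $j\to\infty$ gives $\|x\|\le2\cosh(h/2)$. It also gives $|u_a|\le Mae^{ah/2}$ for $a\ge1$. Thus, for $0<z\le e^{-h}$,

$$\frac1n\operatorname{tr}(z+z^{-1}-x)^{-1}=\frac zn\sum_{a\ge0}z^au_a\le z(1+C/n).$$

Write $X_t=\alpha x+\sqrt{1-\alpha^2}\,W$ in law, with $\alpha=e^{-t}$. On the unit sphere, the increments of $v^{\mathsf T}Wv$ have variance at most those of $2\langle g,v\rangle/\sqrt n$, where $g\sim N(0,I_n)$. The Sudakov–Fernique inequality, followed by completing the square, gives for $\omega>\alpha\|x\|$

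$$\mathbb E\lambda_{\max}(X_t)\le\mathbb E\max_{|v|=1}\Bigl(\alpha v^{\mathsf T}xv+2\sqrt{\tfrac{1-\alpha^2}n}\langle g,v\rangle\Bigr)\le\omega+\frac{1-\alpha^2}n\operatorname{tr}(\omega-\alpha x)^{-1}.$$

Choose $z=e^{-\max(t,h)}$ and $\omega=\alpha(z+z^{-1})$. The bound becomes

$$\alpha/z+z/\alpha+C/n=2\cosh\theta(t)+C/n.$$

The same argument applies to $-X_t$.

Each extreme eigenvalue deviates from its mean by more than $y$ with probability at most $2e^{-ny^2/4}$. Take a union bound over a time grid of mesh $n^{-3}$. By the reflection principle applied to each entry, with probability $1-o(1)$ the matrix moves by $O(n^{-1/2})$ in operator norm within every grid interval. So with probability $1-o(1)$,

$$\|X_t\|\le2\cosh\theta(t)+n^{-1/3}\le2\cosh\bigl(\theta(t)+n^{-1/6}\bigr)\qquad(0\le t\le3h).\tag{9}$$

While (9) holds, (6) bounds $|F_j^{(k)}|$ on the spectrum by $Cj^{2k}e^{j\theta(t)}$ for $j\le J$.

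*Step 2: the basic statistics.* Let $\tilde m_j(t)=\int_0^te^{-j\theta(t')}dm_j(t')$, stopped when (9) first fails. Its quadratic variation is at most $Cj^4$. By Doob's inequality and a union bound, there is a $B_0$ such that, with probability at least $1-\eta/2$, we have $\sup_t|\tilde m_j|\le B_0j^4$ for all $j\le J$.

Work on this event together with (9). Solving (7) gives

$$e^{-j\theta(t)}s_j(X_t)=e^{-j(t+\theta(t))}s_j(x)+\int_0^tw(t')e^{-j\theta(t')}b_j(t')\,dt'+\int_0^tw(t')\,d\tilde m_j(t'),$$

where $w(t')=\exp\bigl(j(t'+\theta(t')-t-\theta(t))\bigr)$. The weight $w$ is nondecreasing and lies in $(0,1]$. The first term is at most $M$ in absolute value. Integration by parts bounds the last term by $2B_0j^4$.

We show by induction on $j\le J$ that $|s_j(X_t)|\le Bj^4e^{j\theta(t)}$ on $[0,3h]$. The induction hypothesis gives $|u_a|\le Ba^5e^{a\theta(t)}$ for $1\le a<j$. Hence

$$e^{-j\theta(t)}|b_j|\le B^2j^{12}/n+Cj^4\le(C+1)j^4$$

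for large $n$. The choice $B=M+2B_0+3h(C+1)$ closes the induction. This proves the first part of (8).

*Step 3: individual eigenvalues.* For $t\ge h$, clip the eigenvalues to $[-2,2]$. By (9), each moves by at most $n^{-1/3}$, so $s_j/n$ changes by at most $Cj^2n^{-1/3}$.

Under the substitution $y=2\cos\phi$, the polynomial $F_j$ becomes $2\cos j\phi$ and $\sigma$ has a bounded density. The Erdős–Turán inequality therefore bounds the Kolmogorov distance between the clipped empirical measure and $\sigma$ by

$$\frac CJ+C\sum_{j\le J}\frac1j\Bigl(\frac{j^4}n+\frac{j^2}{n^{1/3}}\Bigr)\le\frac{C'}J.$$

The quantile function of $\sigma$ is Hölder continuous with exponent $2/3$. So $|\lambda_i-y|=O(J^{-2/3})\le\varepsilon$ for $y\in I_i$. ∎

### B.3 Coupling the spectra

We drive two spectra with the same noise, a coupling used in [BEYY16, LSY19].

**Lemma 15.** *For all $M,\eta>0$ there is a $C$ such that, for large $n$, the eigenvalue processes started from any two $M$-regular matrices can be coupled to satisfy*

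$$n\sum_i\bigl(\lambda_i(3h)-\lambda_i'(3h)\bigr)^2\le C$$

*with probability at least $1-3\eta$.*

*Proof.* Run the processes independently until time $h$, when both spectra are almost surely simple. From then on, drive both by the same Brownian motions $\beta_i$ in Dyson's equation

$$d\lambda_i=\frac2{\sqrt n}\,d\beta_i+\Bigl(-\lambda_i+\frac2n\sum_{k\ne i}\frac1{\lambda_i-\lambda_k}\Bigr)dt.$$

This equation has a unique strong solution, has no collisions, and gives the law of the eigenvalue process [AGZ10, Section 4.3]. With probability at least $1-2\eta$, both processes satisfy (8), and we work on that event. Define

$$v_i=\lambda_i-\lambda_i',\qquad\Delta=n\sum_iv_i^2,\qquad\delta_j=s_j(\lambda)-s_j(\lambda'),\qquad\Lambda=\lceil\log^2n\rceil.$$

By (8), $|v_i|\le2\varepsilon$.

*Step 1: low frequencies.* Subtract the two copies of (7), for $j\le\Lambda$. By (6) and (8),

$$|b_j-b_j'|\le2B^2j^{12}/n+Cj^6\varepsilon.$$

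The martingale part of $d\delta_j$ is $\frac2{\sqrt n}\sum_i(F_j'(\lambda_i)-F_j'(\lambda_i'))\,d\beta_i$. Started at time $h$ and stopped when (8) first fails, it has quadratic variation at most $Cj^8\varepsilon^2$. By Doob's inequality, with probability $1-O(\Lambda^9\varepsilon)$ all these martingales stay below $\sqrt\varepsilon$ in absolute value. Solving the linear equation and integrating by parts gives

$$|\delta_j(t)|\le2Bj^4e^{-j(t-h)}+C\sqrt\varepsilon.$$

Consequently there is a constant $C_1$ such that

$$\sum_{j\le\Lambda}\delta_j(t)^2\le C_1\qquad(2h\le t\le3h).\tag{10}$$

*Step 2: high frequencies.* The Brownian terms cancel in $v_i$. Differentiating $\Delta$ and symmetrizing in $i,k$ gives

$$\frac{d\Delta}{dt}=-2\Delta-2\sum_{i\ne k}\frac{(v_i-v_k)^2}{(\lambda_i-\lambda_k)(\lambda_i'-\lambda_k')}.$$

All the denominators are positive. Let $V$ be the function equal to $nv_i$ on $I_i$, and expand $V=\sum_aV_aU_a$ in $L^2(\sigma)$. Then $\Delta=\sum_aV_a^2$, and (8) implies

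$$\frac{d\Delta}{dt}\le-2\iint\frac{(V(y)-V(y'))^2}{(|y-y'|+2\varepsilon)^2}\,d\sigma(y)\,d\sigma(y').\tag{11}$$

Take $r=1-1/\Lambda$. For $y=2\cos\phi$ and $y'=2\cos\phi'$, the Poisson kernel of the $U_a$ is

$$p_r(y,y')=\sum_ar^aU_a(y)U_a(y')=\frac{1-r^2}{\prod_\pm\bigl((1-r)^2+4r\sin^2\frac{\phi\pm\phi'}2\bigr)}.$$

The denominator is at least $(1-r)^4+r^2(y-y')^2$. Since $r\ge1/2$ and $2\varepsilon\le\Lambda^{-2}$,

$$p_r(y,y')\le\frac{16}{\Lambda\,(|y-y'|+2\varepsilon)^2}.$$

By orthonormality,

$$\iint(V(y)-V(y'))^2p_r\,d\sigma\,d\sigma=2\sum_a(1-r^a)V_a^2\ge\sum_{a\ge\Lambda}V_a^2.$$

Substituting into (11), we obtain

$$\frac{d\Delta}{dt}\le-\frac\Lambda8\Bigl(\Delta-\sum_{a<\Lambda}V_a^2\Bigr).\tag{12}$$

*Step 3: combining the bounds.* By the mean value theorem, $\delta_j=\sum_iv_iF_j'(\xi_i)$ with $\xi_i$ between $\lambda_i$ and $\lambda_i'$. On the other hand,

$$jV_{j-1}=\int VF_j'\,d\sigma=\sum_iv_i\cdot n\int_{I_i}F_j'\,d\sigma.$$

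Every point of $I_i$ is within $\varepsilon$ of $\xi_i$, and $\sum_i|v_i|\le\sqrt\Delta$. So (6) gives $|jV_{j-1}-\delta_j|\le Cj^4\varepsilon\sqrt\Delta$ for $j\le\Lambda$. Together with (10), this shows that on $[2h,3h]$

$$\sum_{a<\Lambda}V_a^2\le2C_1+C\Lambda^7\varepsilon^2\Delta\le2C_1+\Delta/2.$$

Now (12) reads $d\Delta/dt\le-\frac\Lambda{16}(\Delta-4C_1)$. Since $\Delta(2h)\le n^2$,

$$\Delta(3h)\le4C_1+n^2e^{-\Lambda h/16}=4C_1+o(1).\qquad∎$$

*Proof of Lemma 9 for matrices and graphs.* Draw the two initial matrices independently from $P$ and $Q$, and couple their spectra as above. At time $3h$ these are the spectra of samples from $P_\tau$ and $Q$. The squared distance in $E$ between the two orbits is at most $\Delta(3h)/2$. By Lemmas 13 and 15, this is bounded in probability. Lemma 8 shows that $P_\tau$ is tame. ∎

## C Proof that logarithmic degree is necessary

*Proof of Theorem 4 for vectors.* Add $a=(2/\rho)\sqrt{\log n}$ to one uniformly chosen coordinate of a standard Gaussian vector. After noise, the largest coordinate is at least $(2-o(1))\sqrt{\log n}$ with high probability. Under $Q$ it is $(\sqrt2+o(1))\sqrt{\log n}$. So the maximum distinguishes the two distributions.

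The Hermite expansion gives, with $z=\rho^2/8$,

$$\mathrm{Adv}_D^2-1=\frac1n\sum_{d=1}^D\frac{a^{2d}}{d!}\le\frac{z^{-D}e^{za^2}}n=\frac{z^{-D}}{\sqrt n}.$$

This tends to zero when $D\le c\log n$ and $c$ is small. ∎

*Proof of Theorem 4 for matrices.* Let $D=\lfloor c\log n\rfloor$. We insert a large eigenvalue while preserving the first $D$ power sums.

First consider numbers $y_1,\dots,y_D$, with $y_k$ in the middle third of $[(k-1)/D,k/D]$. We claim that their first $D$ power sums can be changed by any real amounts $b_j$ with $\sum_j|b_j|\le\frac1240^{-D}$, while keeping the numbers real.

Let $p(z)=\prod_k(z-y_k)$, and let $\tilde p$ be the polynomial part at infinity of

$$p(z)\exp\Bigl(-\sum_{j\le D}\frac{b_j}{jz^j}\Bigr).$$

By Newton's identities, the roots of $\tilde p$ have the required power sums. The coefficients of $\tilde p-p$ have total absolute value at most $2^D(e^{\sum|b_j|}-1)\le20^{-D}$. At the points $k/D$, for $0\le k\le D$, the polynomial $p$ alternates in sign, and

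$$|p(k/D)|\ge\frac{k!\,(D-k)!}{(3D)^D}\ge(6e)^{-D}>20^{-D}.$$

So $\tilde p$ also alternates in sign and has $D$ real roots. This proves the claim.

Now draw a GOE spectrum, and apply Lemmas 13 and 14 to the stationary process. With probability $1-o(1)$, the top eigenvalue lies in $(1,3)$, and each of the $D$ middle thirds contains at least $m=\lfloor n/(20D)\rfloor$ eigenvalues.

On this event, move the top eigenvalue to $a=5/\rho$. Form $m$ disjoint $D$-tuples of eigenvalues as above, and change the $j$th power sum of each tuple by $b_j=(\lambda_{\max}^j-a^j)/m$. For small $c$ we have $\sum_j|b_j|\le2Da^D/m\le\frac1240^{-D}$, so the claim applies. Off the event, change nothing.

Let $P$ be the law of the resulting diagonal matrix, conjugated by an independent Haar orthogonal matrix. The average over $O(n)$ of a polynomial of degree at most $D$ depends only on the first $D$ power sums, which are unchanged. Hence $\mathrm{Adv}_D(P,Q)=1$.

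Under $P_\rho$, the top eigenvalue is at least $5-\|W\|\ge3-o(1)$ with high probability. Under $Q$ it tends to $2$. ∎
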